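\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sm}{\mathsf m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
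\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\df}{def}

\title{Heights on equivariant compactifications with finite stabilizers,
and Malle's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite group $\Gamma$, we show that Malle's conjecture for
$\Gamma$-extensions of $\Q$ follows from Manin's conjecture for big
divisors on certain equivariant compactifications of $\GL_m/\Gamma$, and
we prove a converse. With Peyre's constant, Manin's conjecture for these
varieties implies the Cohen--Lenstra heuristics.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\Gamma$ be a finite group of order $\gamma>1$. A \emph{weight} on
$\Gamma$ is a class function $f:\Gamma\to\Z_{\ge0}$ which vanishes exactly
at the identity and satisfies $f(g^j)\le f(g)$ for all $g,j$. Let $f_0$ be
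its least positive value, and $b(f)$ the number of conjugacy classes of
subgroups $\langle g\rangle$ with $f(g)=f_0$. Put
$$
\Psi(B)=B^{1/f_0}(\log B)^{b(f)-1}.
$$

A \emph{torsor} $K$ is a Galois $\Gamma$-algebra over $\Q$, that is, a
homomorphism $\rho:\Gal(\Qb/\Q)\to\Gamma$ up to conjugacy. For
$p\nmid\gamma$, let $\sigma_p$ generate the tame inertia group and put
$$
\ff_p(K)=p^{f(\rho(\sigma_p))},\qquad \ff(K)=\prod_{p\nmid\gamma}\ff_p(K).
$$
At the other places put $\ff_v=1$. If $\Gamma\subset S_d$ and $d-f(g)$ is
the number of cycles of $g$, then $\ff$ is the discriminant of the
associated algebra of degree $d$, away from $\gamma$. If $f(g)=1$ for all
$g\ne1$, it is the product of the ramified primes not dividing $\gamma$.

We use Malle's conjecture \cite{Malle} with local conditions. Because of
Kl\"uners' example \cite{Kl}, one removes a thin set of torsors, as in
\cite{DY,LS}; the definition is recalled in Section~\ref{sect:thin}.

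\begin{itemize}
\item[(Mal)] For each finite set $S$ of places and each family
$\kappa=(\kappa_v)_{v\in S}$ of local torsors, there is a constant
$c(\kappa)$ such that
$$
\sum_{\substack{K\notin\cT,\ \ff(K)\le B\\ K_v\simeq\kappa_v\ (v\in S)}}
\frac1{|\Aut K|}=(c(\kappa)+o(1))\Psi(B)
$$
for all thin $\cT$ containing a fixed thin set. The constants are not all
zero.
\end{itemize}

Now let $X$ be a smooth projective variety over $\Q$ and $L$ a big
$\Q$-divisor, so that its class is interior to the effective cone. Let
$a(L)$ be the least real number for which $a(L)L+K_X$ is pseudo-effective.
In our examples this class is that of a \emph{rigid} effective
$\Q$-divisor $E$: no multiple of $E$ moves. Then $b(L)$ is the rank of
$\Pic(X\setminus E)$, and Manin's conjecture \cite{BM,Peyre,BT} takes the
following form.

\begin{itemize}
\item[(Man)] For each height $H$ given by a continuous adelic metrization
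of $L$, there is a constant $c(H)>0$ such that
$$
\#\{u\in X(\Q)\setminus Z\mid H(u)\le B\}\sim c(H)B^{a(L)}(\log B)^{b(L)-1}
$$
for all thin $Z$ containing a fixed thin set.
\end{itemize}

A rational point of $\GL_m/\Gamma$ determines a torsor $K$, its fiber in
$\GL_m$. The point then lifts to the twist $V_K$ of the space $V$ of
$m\times m$ matrices. Put $N=m^2$. Let $\cN_K(B)$ count the points with
torsor $K$ and height at most $B$, and let
$$
W_K(B)=\frac1{|\Aut K|}\vol\{x\in V_K(\A)\mid H(x)\le B\},
$$
for the Tamagawa measure. This is the contribution of the trivial
character of $V_K(\A)/V_K(\Q)$. We construct heights for which all other
contributions are negligible, even after summation over all twists.

\begin{Theo}\label{thm:count}
Let $f$ be a weight on $\Gamma$ and $\epsilon\in\{0,1\}$. There are
integers $m,M$, a smooth projective equivariant compactification
$X(f,\epsilon)$ of $\GL_m/\Gamma$, a big $\Q$-divisor $L$ on it with rigid
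adjoint divisor, and a height for $L$, such that
$$
a(L)=NM+1/f_0,\qquad b(L)=b(f),
$$
and
$$
\sum_K|\cN_K(B)-W_K(B)|\ll B^{NM}.
$$
\end{Theo}

Each torsor with $\ff(K)\le B$ has a volume of roughly the order
$B^{NM}$ when $\ff(K)$ is close to $B$. Thus the total error corresponds
to a bounded number of fields. This leads to our main result.

\begin{Theo}\label{thm:main}
Let $f$ be a weight on a finite group $\Gamma$.
\begin{enumerate}
\item If the elements of weight $f_0$ are involutions, then {\rm(Mal)} is
equivalent to {\rm(Man)} for $(X(f,0),L)$.
\item In general, {\rm(Man)} holds for all $(X(kf,1),L)$, $k\ge1$, if and
only if {\rm(Mal)} holds and, for each $\delta>0$, there is a thin set
$\cT$ with
\begin{equation}\label{eq:U}
\sum_{K\notin\cT,\ \ff(K)\le B}\ \prod_{p\mid\ff(K)}(1+p^{-\delta})\ll\Psi(B).
\end{equation}
\end{enumerate}
\end{Theo}

The leading constants on the two sides determine each other. For
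generalized dihedral groups this gives:

\begin{Theo}\label{thm:CL}
Assume {\rm(Man)}, with Peyre's constant, for the pairs $(X(f,0),L)$
attached to $\Gamma=A\rtimes\{\pm1\}$, where $A$ is abelian of odd order.
Then the average of $\#\Sur(\Cl(F),A)$ over quadratic fields $F$, ordered
by absolute discriminant, is $1$ for imaginary fields and $1/|A|$ for real
fields. If this is assumed for all $A$, then $\Cl(F)[\ell^\infty]$ has the
distribution predicted by Cohen and Lenstra {\rm\cite{CL}}, for every odd
prime $\ell$.
\end{Theo}

\begin{rem}
We do not prove Manin's conjecture for arbitrary finite stabilizers, nor a
new case of Malle's conjecture. Theorems~\ref{thm:count} and \ref{thm:main}
are unconditional, and they give asymptotic formulas on $X(f,0)$ for
$\Gamma=S_3,S_4,S_5$ (Corollary~\ref{coro:Sd}). Our divisors are big, as in
the main theorem of \cite{ST}. We do not claim that they are nef, or that
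the anticanonical case of Manin's conjecture implies Malle's conjecture.
\end{rem}

Section~\ref{sect:geom} contains the construction. To each $g\ne1$ we
attach a boundary divisor with inertia $g$, along which every coordinate of
$V$ has a pole of order close to $Mf(g)$. A prime with inertia $g$ then
costs a factor $p^{f(g)}$ in the height, and refines the relevant lattice
in $V_K$ by about $p^{Mf(g)}$ in every direction. For large $M$ this
outweighs any distortion of the ring of integers of $K$. The lattice points
are counted in Section~\ref{sect:lat}, and thin sets are treated in
Section~\ref{sect:thin}. In Section~\ref{sect:euler} we pass from volumes
to fields. Theorem~\ref{thm:CL} is proved in Section~\ref{sect:ex}.

\medskip

Shalika and Tschinkel proved Manin's conjecture for all big divisors on
bi-equivariant compactifications of the Heisenberg group \cite{ST}, and
later treated all unipotent groups \cite{ST2}. This followed the case of
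vector groups \cite{CLT}. Recently Takloo-Bighash, Tanimoto and Tschinkel
\cite{TTT} obtained the anticanonical asymptotic for one-sided
compactifications of solvable and of semi-simple groups, and for a class of
spherical homogeneous spaces. The generic stabilizers in all these theorems
are connected. Our results show that the extension of \cite{ST} to
arbitrary homogeneous spaces would contain Malle's conjecture.

The similarity of the two conjectures is well known. Invariants of $\Gamma$
were used to bound the number of fields by Schmidt \cite{Sch} and by
Ellenberg and Venkatesh \cite{EV}. The work closest to ours is that of
Yasuda \cite{Ya}, who related the conjectures by partly heuristic arguments
on quotient varieties. The idea of comparing them through $V/\Gamma$ is
his, and monomial valuations attached to group elements come from the McKay
correspondence \cite{IR}. Later, the two conjectures were made special
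cases of conjectures on stacks \cite{ESZ,DY}, with leading constants in
\cite{LS}. The new point here is to place the valuations at infinity, with
large pole orders. This makes the comparison rigorous, without leaving the
category of smooth projective varieties.

\section{Geometry}\label{sect:geom}

\begin{nota}
Let $\cI$ be the set of pairs $i=(g,\phi)$ with $1\ne g\in\Gamma$,
$\phi\in\Z$ and $f(g)\le\phi\le f(g)+\epsilon$. Put $M=100\gamma^5$.

Let $V_0$ be the sum of two copies of the regular representation over $\Q$.
Choose a large multiple $m$ of $2\gamma$, and let
$V=\Q^m\otimes V_0^{m/2\gamma}$, the space of $m\times m$ matrices. Thus
$V=V_0^n$ with $N=2n\gamma$, and $\Gamma$ permutes the coordinates. The
integer $n$ is taken sufficiently large in terms of $\Gamma$ and $f$.
Implied constants may depend on $n$, but never on the torsor.

Let $V^\circ\subset V$ be the locus where $\Gamma$ acts freely. Its
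complement has codimension at least two. The smooth variety
$U=V^\circ/\Gamma$ contains $\GL_m/\Gamma$ as an open orbit. The standard
volume form $\omega$ on $V$ is $\Gamma$-invariant and descends to $U$.

For $g$ of order $e$, write
$$
V_{\Qb}=\bigoplus_\theta V_{g,\theta},\qquad
\theta\in\tfrac1e\Z\cap[-\tfrac12,\tfrac12],
$$
where $g$ acts on $V_{g,\theta}$ by $\exp(2\pi\sqrt{-1}\,\theta)$. The
$(-1)$-eigenspace is divided between $\theta=\frac12$ and
$\theta=-\frac12$ according to the two summands of $V_0$. Then
$\dim V_{g,\theta}$ is $N/e$ for $|\theta|<\frac12$ and $N/2e$ otherwise.
In particular,
\begin{equation}\label{eq:balance}
\sum_\theta(M+\theta/\phi)\dim V_{g,\theta}=NM.
\end{equation}
We write $x_{g,\theta}$ for the components of $x$.
\end{nota}

\begin{defn}
For $x\in V(\overline{\Q}_v)$, with $|\cdot|_v$ the maximum norm, put
\begin{equation}\label{eq:height}
H_v(x)=\min_{(g,\phi)\in\cI}\ \max_\theta\
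\max(1,|x_{g,\theta}|_v)^{1/(M+\theta/\phi)},\qquad H=\prod_vH_v.
\end{equation}
\end{defn}

The decompositions are permuted by $\Gamma$, through conjugation, and by
the Galois group, through $g\mapsto g^j$ with $(j,\gamma)=1$. Hence $H_v$
is a function on $U(\Q_v)$. With $\|x\|_v=\max(1,|x|_v)$, we have
\begin{equation}\label{eq:compare}
H_v(x)^{M-1/2}\ll\|x\|_v\ll H_v(x)^{M+1/2},
\end{equation}
with constants $1$ for $v\nmid\gamma\infty$. Fix a positive integer $q$
divisible by $(\gamma^2)!$ times each of the integers
$\gamma(M\phi+\theta)$. It does not depend on $n$.

The twist $V_K$ is defined by the Galois action
$x\mapsto\rho(\sigma)\sigma(x)$. The form $\omega$ is rational on $V_K$ and
gives its Tamagawa measure. We have
$$
U(\Q)=\bigsqcup_KV_K^\circ(\Q)/\Aut K,
$$
with $\Aut K$ acting freely, and similarly over $\Q_v$. On $V_K(\Q_p)$ the
function $H_p$ takes values $p^t$ with $t\in\frac1q\Z_{\ge0}$.

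The next lemma computes both discrepancies and local integrals. Let $k$ be
either $\Q_p$ with $p\nmid\gamma$, or a field of Laurent series over an
algebraically closed extension of $\Qb$. Let $\nu$ be its valuation and
$\varpi$ a uniformizer. Let $\sigma$ be a generator of tame inertia which
multiplies $\varpi^{1/\gamma}$ by $\exp(2\pi\sqrt{-1}/\gamma)$. For a
torsor $K$ over $k$, for $i=(g,\phi)$ and $t\in\frac1q\Z_{\ge0}$, put
$$
\cB_i(t)=\{x\in V(\bar k)\mid\nu(x_{g,\theta})\ge-t(M+\theta/\phi)
\text{ for all }\theta\},
$$
$$
\Lambda_i(t)=\cB_i(t)\cap V_K(k),\qquad
\df(i,t)=NMt+\nu(\det\Lambda_i(t)).
$$
Here $\det$ is the determinant of a basis. Over $\Q_p$, the set
$\{H_p\le p^t\}$ is the union of the $\Lambda_i(t)$, and
$\vol\Lambda_i(t)=p^{NMt-\df(i,t)}$.

\begin{lemm}\label{lemm:defect}
Either $\df(i,t)\ge n/q$, or $\df(i,t)=0$. In the second case $t=j\phi$ and
$\rho(\sigma)=g^j$ for an integer $j\ge0$. Conversely, $\df(i,\phi)=0$ if
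$\rho(\sigma)=g$.
\end{lemm}

\begin{proof}
By \eqref{eq:balance} the defect is non-negative, and it vanishes exactly
when $\Lambda_i(t)$ generates $\cB_i(t)$ over the integers of $\bar k$.
Both modules are $n$-th powers of the corresponding modules for $V_0$.
Hence the defect lies in $\frac nq\Z$.

Suppose that it vanishes. Then all $t(M+\theta/\phi)$ lie in
$\frac1\gamma\Z$. Let $\lambda$ and $d$ act on $V_{g,\theta}$ by
$$
\varpi^{-t(M+\theta/\phi)}\quad\text{and}\quad
\exp(2\pi\sqrt{-1}\,t(M+\theta/\phi)),
$$
so that $\sigma(\lambda)=d^{-1}\lambda$. A basis of $\Lambda_i(t)$ has the
form $\lambda u$, with $u$ integral and invertible. Its invariance under
the twisted action gives
\begin{equation}\label{eq:inertia}
\lambda^{-1}\rho(\sigma)d^{-1}\lambda=u\,\sigma(u)^{-1}\equiv1
\end{equation}
modulo the maximal ideal. Since $d$ commutes with $\lambda$ and $\gamma$ is
invertible in the residue field, $\rho(\sigma)$ and $d$ have the same
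eigenvalues.

The vector $(1,\dots,1)$ lies in $V_{g,0}\cap V_K(k)$. A multiple of it
which is primitive in $\Lambda_i(t)$ is primitive in $\cB_i(t)$, so
$tM\in\Z$. Put $z=\exp(2\pi\sqrt{-1}\,t/\phi e)$. Then $d$ acts on
$V_{g,\theta}$ by $z^{e\theta}$. If $\rho(\sigma)=1$, then $z=1$. Otherwise
$d$ has trace zero. This trace is a non-zero multiple of
$1+z+\dots+z^{e-1}$ for odd $e$, and of $(1+z)(1+z+\dots+z^{e-1})$ for even
$e$. In all cases $z^e=1$. Thus $j=t/\phi$ is an integer and $d=g^j$. By
\eqref{eq:inertia}, the element $\rho(\sigma)g^{-j}$ of $\Gamma$ is
trivial.

Conversely, let $\rho(\sigma)=g$ and $t=\phi$. The columns of $\lambda$ are
then fixed by the twisted action of inertia, and they generate $\cB_i(t)$.
Over $\Q_p$, a Frobenius element $\mathrm{Fr}$ satisfies
$\rho(\mathrm{Fr})g\rho(\mathrm{Fr})^{-1}=g^p$. Its twisted action
therefore preserves each $V_{g,\theta}$, and hence $\cB_i(t)$. We conclude
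by unramified descent.
\end{proof}

We now construct $X$. On $\mathbb P(\Q\oplus V)_{\Qb}$, let $\mathfrak a_i$
be the fractional ideal generated by $1$ and, for each $\theta$, by the
forms of degree $q/(M+\theta/\phi)$ in $x_{g,\theta}$. Blow up these
ideals, so that $\mathfrak a_i=\mathcal O(L_i)$ with $L_i$ effective. Then
blow up $\sum_i\mathcal O(-L_i)$ and normalize. On the resulting variety
$Y$, this last ideal is $\mathcal O(-L_Y)$ for a Cartier divisor $L_Y$.

The construction is defined over $\Q$ and is equivariant for
$\GL_m\times\Gamma$. Let $X=X(f,\epsilon)$ be an equivariant resolution of
$Y/\Gamma$ in which $U$ is the complement of a divisor with normal
crossings. The divisor $L_Y/q$ descends to a $\Q$-Cartier divisor on
$Y/\Gamma$. Let $L$ be its pull-back to $X$. By construction,
\eqref{eq:height} defines a continuous adelic metrization of $L$. As $L_Y$
dominates a positive multiple of the hyperplane at infinity, $L$ is big.

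\begin{prop}\label{prop:ab}
Put $a=NM+1/f_0$. The divisor $E=\operatorname{div}(\omega)+aL$ is
effective and rigid. One has $a(L)=a$ and $b(L)=b(f)$.
\end{prop}

\begin{proof}
Let $D$ be a prime divisor over $X_{\Qb}$ whose center does not meet $U$.
Put $l=\ord_D(L)$ and $A=\ord_D(\omega)+1$. The coefficient of $D$ in
$\operatorname{div}(\omega)+aL$ is
\begin{equation}\label{eq:coeff}
(A+NMl)+l/f_0-1.
\end{equation}
Complete the function field along $D$ and close the residue field
algebraically, obtaining a field $k$ as above. The generic point of $U$
lifts to a point of a twist $V_K(k)$. By the definition of $L$, this point
lies in $\Lambda_i(l)$ for some $i=(g,\phi)$.

For any basis $y_1,\dots,y_N$ of linear forms on $V_{\Qb}$, the form
$\bigwedge dy_j/y_j$ has at most a logarithmic pole. Hence
$A\ge\sum\nu(y_j)$. Equality holds exactly when the initial forms of the
$y_j$ are algebraically independent, that is, when $\nu$ is monomial in
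these coordinates. The lattice $\Lambda_i(l)$ is defined by linear
conditions over $\Qb$ on each coefficient of a Puiseux series. It therefore
has a basis $\varpi^{c_j}b_j$ with $b_j\in V(\Qb)$. Using the basis dual to
$(b_j)$, we get
$$
A+NMl\ge\df(i,l).
$$

If the defect is positive, then \eqref{eq:coeff} is positive, since $n>q$.
If the defect and $l$ both vanish, then $\nu$ is an integer-valued
divisorial valuation of $\Qb(V)$ centered in $V\setminus V^\circ$. Thus
$A\ge2$, and \eqref{eq:coeff} is again positive. In the remaining case
$l=j\phi\ge f_0$, by Lemma~\ref{lemm:defect}, so \eqref{eq:coeff} is
non-negative. It can vanish only if $f(g)=\phi=l=f_0$ and $\nu$ is the
monomial valuation $\nu_g$ which gives the coordinates on $V_{g,\theta}$
the value $-(Mf_0+\theta)$. In particular, $E$ is effective.

Conversely, let $f(g)=f_0$. The valuation $\nu_g$ is integral on
$g$-invariant polynomials. Its restriction to $\Qb(U)$ is thus $r\ord_D$,
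for some $D$ and some integer $r\ge1$. Here $A=-NMf_0/r$ and $l\le f_0/r$.
The inequality above forces $l=f_0/r$ and zero defect. Hence $r=1$, and
\eqref{eq:coeff} vanishes. As $X$ is smooth and $E$ is effective, $D$ is
not exceptional over $X$.

The valuation $\nu_g$ determines $g$, since two elements of $\Gamma$ which
preserve a filtration and agree on its graded pieces are equal. So the
geometric boundary components outside $E$ correspond to the conjugacy
classes of weight $f_0$. They form $b(f)$ Galois orbits. The units on $U$
are constant and $\Pic(U)$ is finite. Hence $\Pic(X\setminus E)$ has rank
$b(f)$.

A rational function with poles only along $E$ is an invariant polynomial on
$V$ with $\nu_g\ge0$. It is constant, because $\nu_g$ is negative on every
coordinate. Thus $E$ is rigid. It is therefore not big, and $a(L)=a$.
\end{proof}

\section{Lattices}\label{sect:lat}

\begin{defn}
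A height is \emph{admissible} if it has the form $\prod_v\psi_vH_v$, where
$\psi_v=1$ for almost all $v$, and each $\psi_v$ is a positive function on
$U(\Q_v)$ which is constant outside a compact set. We require $\psi_p$ to
be locally constant, and $\psi_\infty$ to be continuous and semi-algebraic.
\end{defn}

In this section $\cN_K$ and $W_K$ refer to a fixed admissible height, while
$H_v$ still denotes \eqref{eq:height}. Let $S$ consist of the places
dividing $\gamma\infty$ and those with $\psi_v\ne1$. Let $\Delta=\Delta_K$
be the absolute discriminant of the algebra $K$. We identify $V_K(\Q)$ with
$K^{2n}$, and put $\Lambda_K=\mathfrak o_K^{2n}$.

\begin{lemm}\label{lemm:crude}
\begin{enumerate}
\item There are $O(T^\gamma)$ torsors with $\Delta\le T$.
\item The successive minima of $\Lambda_K$ are $O(\Delta^{1/2})$.
\item There are $O(T^{N+\gamma}\Delta^{-2n/\gamma^3})$ points
$x\in V_K^\circ(\Q)$ with $\prod_v\|x\|_v\le T$.
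\end{enumerate}
\end{lemm}

\begin{proof}
The first statement follows from Schmidt's bound $O(T^{(d+2)/4})$ for the
number of fields of degree $d$ and discriminant at most $T$ \cite{Sch}. The
second follows from Minkowski's theorem, since all minima of $\mathfrak o_K$
are at least $1$.

For the third, put $z=\prod_p\|x\|_p$. Then $z^\gamma$ is an integer, so
there are at most $T^\gamma$ values of $z$. Each determines a fractional
ideal of $K$, of norm $z^{-\gamma}$, which contains the $2n$ coordinates of
$x$. The minima of this ideal are at least $1/z$, by the product formula,
and the largest is $\gg\Delta^{1/2\gamma}/z$. The number of its elements of
size at most $T/z$ is therefore
$$
\ll T^\gamma\max(T^{-1},\Delta^{-1/2\gamma}).
$$
Since $x$ has trivial stabilizer, its coordinates and their
$\Gamma$-conjugates generate $K$. Some linear combination $\xi$ of them,
with bounded integer coefficients, also generates $K$. The element
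$z^\gamma\xi$ is integral of size $O(T^{\gamma+1})$, whence
$\Delta\ll T^{\gamma^3}$. So the maximum above is
$O(\Delta^{-1/\gamma^3})$ whenever there is a point to count.
\end{proof}

\begin{prop}\label{prop:count}
For every admissible height,
$$
\sum_K|\cN_K(B)-W_K(B)|\ll B^{NM}.
$$
Here points may be counted on any fixed dense open subset of $U$.
\end{prop}

\begin{proof}
\emph{Step 1. Decomposition into lattices.}
By inclusion and exclusion, the indicator function of $\{H_p=p^t\}$ in
$V_K(\Q_p)$ is a signed sum of $O(1)$ indicator functions of lattices
$\cL_p$. Each $\cL_p$ is an intersection of some of the $\Lambda_i(t')$,
where $t'=t$ or $t'=t-1/q$; we use the same definition of $\Lambda_i$ for
$p\mid\gamma$. Put $r_p=p^{t'}$. For $t=0$ and $p\notin S$ there is a
single term, $\Lambda_{K,p}=\Lambda_K\otimes\Z_p$. For $p\in S$ we also
separate the values of $\psi_p$. This affects finitely many $t$, and
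introduces translates of lattices from a finite list; for these put
$r_p=1$.

Thus the indicator function of the height ball in $V_K(\A)$ is a signed sum
of indicator functions of sets $(\xi+\cL)\times\cD$, with
$\cL=\prod_p\cL_p$. We call these sets \emph{terms}. For a term coming from
the exponents $(t_p)$, put
$$
h=\prod_pp^{t_p},\qquad R=B/h,\qquad r=\prod_pr_p\le h.
$$
Then $\cD=\{\psi_\infty H_\infty\le R'\}$ with $R'\asymp R$, and only terms
with $R\gg1$ occur. The integer $h^q$ determines $(t_p)$, so there are
$O(B^{2q})$ terms for each $K$.

Outside a fixed compact set, $\cD$ is a union of $O(1)$ symmetric convex
bodies. Each contains a ball of radius $\gg\varrho:=R^{M-1/2}$, and has
volume $O(R^{NM})$ by \eqref{eq:balance}. Inside the compact set, $\cD$ is
semi-algebraic of bounded complexity. So for $\ell\le\varrho$, the
$\ell$-neighborhood of $\partial\cD$ has volume $O(R^{NM}\ell/\varrho)$.

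Put $s_0=2\gamma^2+1$. For $p\notin S$, Lemma~\ref{lemm:defect} gives
$$
\sum_tp^{-t(NM+s_0)}\sum_{\cL_p}\vol\cL_p=
\begin{cases}1+O(p^{-s_0})&\text{if }p\nmid\Delta,\\
O(p^{-s_0})&\text{if }p\mid\Delta.\end{cases}
$$
Indeed, $\vol\cL_p\le p^{NMt}$ always. Moreover
$\vol\cL_p\le p^{NMt-n/q}$ unless $t\ge1$, or $t=0$ and $p\nmid\Delta$.
Since $\Delta\ll\prod_{p\mid\Delta}p^\gamma$ and $R\gg1$, we obtain
\begin{equation}\label{eq:abs}
\sum_{\text{terms}}\vol(\cL)R^{NM}\ll B^{NM+s_0}\Delta^{-2\gamma}.
\end{equation}

\emph{Step 2. Large discriminants.}
By \eqref{eq:abs} and Lemma~\ref{lemm:crude}(1), the sum of $W_K(B)$ over
$\Delta>B^{2\gamma^4}$ is $O(B^{NM})$. By \eqref{eq:compare} and
Lemma~\ref{lemm:crude}(3), the sum of $\cN_K(B)$ over the same range is
$$
\ll B^{(M+1/2)(N+\gamma)}\,(B^{2\gamma^4})^{-n/\gamma^3}\le B^{NM},
$$
for large $n$. From now on $\Delta\le B^{2\gamma^4}$.

\emph{Step 3. The lattice of a term.}
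Call $p$ \emph{shallow} if $p\notin S$, $p\nmid\Delta$ and
$\cL_p\not\supset p^{-1}\Lambda_{K,p}$. Write $r=r'r''$, where $r''$ is the
contribution of the shallow primes.

At a shallow prime, \eqref{eq:compare} gives $t'(M-\frac12)<1$, and hence
$\Lambda_{K,p}\subset\cL_p\subsetneq p^{-1}\Lambda_{K,p}$. If
$\cL_p\ne\Lambda_{K,p}$, then $p\le r_p^{M+1/2}$. Also
$\vol\cL_p\le p^{N-n}$, because $\cL_p$ is an $n$-th power. In either case
$\vol\cL_p\le r_p^{NM-nM/2}$. Therefore
\begin{equation}\label{eq:shallow}
\vol(\cL)R^{NM}\ll(rR)^{NM-nM/2}(r'R)^{nM/2}.
\end{equation}

At any other prime, $\cL_p$ contains $d_p^{-1}\Lambda_{K,p}$ for a power
$d_p$ of $p$ with $d_p\ge\max(1,r_p^{M-1/2}/p)$, up to a constant if
$p\in S$. If $p\notin S$ and $p\nmid\Delta$, we may also take $d_p\ge p$,
so that $d_p\ge r_p^{M/3}$. By Lemma~\ref{lemm:crude}(2), the lattice
$\cL\cap V_K(\Q)$ has a basis of vectors of length at most
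\begin{equation}\label{eq:ell}
\ell\ll\Delta^{1/2}\min(1,\Delta\,r'^{\,-M/3}).
\end{equation}
Its covolume is $1/\vol\cL$.

\emph{Step 4. Terms with $r'R<B^{1/2}$.}
The volume of such a term, and the number of its rational points, are
$$
\ll\vol(\cL)R^{NM}(1+\ell)^N\ll B^{NM-nM/4}\Delta^{N/2}
\le B^{NM-23n\gamma^5},
$$
by \eqref{eq:shallow} and \eqref{eq:ell}. There are $O(B^{2q+2\gamma^5})$
pairs of a torsor and a term. Their total contribution is $O(B^{NM})$.

\emph{Step 5. Terms with $r'R\ge B^{1/2}$.}
Now \eqref{eq:ell} gives
$$
T:=\varrho/\ell\gg B^{M/6-3\gamma^4}\ge B^{3s_0}.
$$
By Step 1, the number of rational points of the term differs from its
volume by $O(\vol(\cL)R^{NM}/T)$.

These points are covered by $O(\vol(\cL)R^{NM}T^{-N})$ boxes of side $T$ in
the chosen basis. A fixed hypersurface of $V_{\Qb}$ contains $O(T^{N-1})$
points of each box. So the points lying over the complement of the given
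open set, or outside $V^\circ$, satisfy the same bound. By \eqref{eq:abs},
these errors sum to $O(B^{NM})$.
\end{proof}

Propositions~\ref{prop:ab} and \ref{prop:count} prove
Theorem~\ref{thm:count}.

\section{Thin sets}\label{sect:thin}

Up to a proper closed subset, every thin set $Z\subset U(\Q)$ is contained
in a set
$$
Z_P=\{u\mid P(u,y)\text{ has a root }y\in\Q\},
$$
where $P\in\Q[V]^\Gamma[y]$ is monic, squarefree, and has no root in
$\Qb(U)$. Conversely, these sets are thin (see \cite{Serre}, Chapter 3).

\begin{defn}
For a set $\cT$ of torsors, let $U_\cT$ be the set of points of $U(\Q)$
whose torsor belongs to $\cT$. We call $\cT$ \emph{thin} if $U_\cT$ is
thin.
\end{defn}

For example, the torsors with non-surjective $\rho$ form a thin set.

\begin{prop}\label{prop:thin}
For each thin set $Z\subset U(\Q)$ there is a thin set $\cT$ of torsors
such that $Z\setminus U_\cT$ has $O(B^{NM})$ points of height at most $B$.
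For each thin set of torsors there is a finite Galois extension $F_0/\Q$
such that $\rho(\Gal(\Qb/F_0))\ne\Gamma$ for all its members.
\end{prop}

\begin{proof}
Closed subsets are negligible by Proposition~\ref{prop:count}. So assume
$Z=Z_P$, and remove the zeros of the discriminant of $P$. Factor
$P=\prod P_j$ into monic irreducible polynomials over $\Qb[V]$. For each
$K$, the twisted Galois action permutes the $P_j$. Let $\cT$ be the set of
$K$ for which it fixes some factor of degree one in $y$. Then
$U_\cT\subset Z_P$, so $\cT$ is thin.

Let $K\notin\cT$ and let $x\in V_K(\Q)$ lie over $Z$. A rational root of
$P(x,y)$ is a root of exactly one $P_j$. This factor is fixed by the
twisted action, and hence has degree at least two in $y$.

By Steps 2 and 4 above, it suffices to count such $x$ in the boxes of
Step 5. In the coordinates of a box, $P_j$ is an absolutely irreducible
rational polynomial of bounded degree and height $B^{O(1)}$. By Bertini's
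theorem, the pairs of a point and a direction giving a line on which it
becomes reducible lie in a hypersurface of bounded degree. We can thus
choose a bounded primitive integral direction for which all but
$O(T^{N-1})$ points of the box lie on lines where $P_j$ stays irreducible.

Walkowiak \cite{Wa} proved that an irreducible polynomial in $\Z[t,y]$, of
bounded degree and height at most $C\ge2$, has reducible specialization for
only $O(T^{1/2}(\log CT)^{O(1)})$ integers $|t|\le T$. Since $T\gg B$, each
box contains $O(T^{N-1/3})$ of our points. As $T^{1/3}\gg B^{s_0}$, the
bound \eqref{eq:abs} gives the first assertion.

For the second, let $\cT'$ be thin and apply the above to $Z=U_{\cT'}$. For
$K\notin\cT$, the preimage of $Z_P$ is thin in $V_K(\Q)$. By Hilbert's
irreducibility theorem, $\cT'\subset\cT$. Let $F_0$ be a Galois field of
definition of all $P_j$. If $\rho(\Gal(\Qb/F_0))=\Gamma$, then a factor
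fixed by the twisted action is $\Gamma$-invariant. It cannot be linear,
since $P$ has no root in $\Qb(U)$.
\end{proof}

\section{Euler products}\label{sect:euler}

Fix an admissible height, and now write $H_v$ for its local factors. For a
local torsor $\kappa$, let $\sm_{v,\kappa}$ be the image of the measure
$H_v^{-NM}|\omega|_v$ under
$$
V_\kappa(\Q_v)\to\R_{>0},\qquad x\mapsto H_v(x)/\ff_v(\kappa).
$$
Let $\sm_K$ be the multiplicative convolution of all $\sm_{v,K_v}$. Put
$\Phi(y)=y^{NM}$ for $y\le1$ and $\Phi(y)=0$ otherwise. Then
\begin{equation}\label{eq:W}
W_K(B)=\frac{B^{NM}}{|\Aut K|}\int\Phi(y\,\ff(K)/B)\,d\sm_K(y).
\end{equation}
Put $s_1=1/(f_0+\frac12)$, and for signed measures define
$$
\|\sm\|=\max_{s\in\{s_1,2\}}\int y^{-s}\,d|\sm|(y).
$$
This norm is submultiplicative. It is finite on each $\sm_{v,\kappa}$,
because $\{H_v\le R\}$ has volume $O(R^{NM})$. We write $[y]$ for the unit
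mass at $y$. We say that we are in the \emph{involutive case} if
$\epsilon=0$ and all elements of weight $f_0$ have order two.

\begin{lemm}\label{lemm:local}
Let $p\nmid\gamma$ and $\psi_p=1$.
\begin{enumerate}
\item One has $\|\sm_{p,\kappa}-[1]\|\ll p^{-s_1}$.
\item If $\kappa$ is unramified, or in the involutive case, this improves
to $O(p^{-(f_0+1)s_1})$. Note that $(f_0+1)s_1>1$.
\item The mass at $1$ is at least $1-p^{-2}$. If $\epsilon=1$ and $\kappa$
is ramified, the mass at $p$ is at least $1/2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $t_0=f(\rho(\sigma))$ and $\eta=2|\cI|p^{-n/q}$. The mass at
$p^{t-t_0}$ is
$$
\mu(t)=p^{-NMt}\vol\{H_p=p^t\}\le|\cI|.
$$
By Lemma~\ref{lemm:defect}, $\mu(t)\le\eta$ unless
\begin{equation}\label{eq:special}
t=j\phi,\quad\rho(\sigma)=g^j\quad\text{for some }(g,\phi)\in\cI,\ j\ge0.
\end{equation}
Such $t$ are integers, and $t\ge t_0$ because $f(g^j)\le f(g)$.

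For unramified $\kappa$ we have $\mu(0)=1$, and the other solutions of
\eqref{eq:special} have $j\ge2$, so $t\ge2f_0$. For ramified $\kappa$, the
only solution with $t=t_0$ is $j=1$, $(g,\phi)=(\rho(\sigma),t_0)$. It has
defect zero. Since $\{H_p<p^t\}$ has volume at most $|\cI|p^{NM(t-1/q)}$,
we get $|\mu(t_0)-1|\le\eta$. In the same way $\mu(t_0+1)\ge1-\eta$ if
$\epsilon=1$.

In the involutive case, the other solutions for ramified $\kappa$ have
$j\ge2$ and $t-t_0\ge(j-1)f(g)$. Either $f(g)>f_0$, or $g^2=1$ and $j\ge3$.
In both cases $t-t_0\ge f_0+1$. All three statements follow, since $n$ is
large.
\end{proof}

Let $\cK$ be any set of torsors. By $\mathrm{Mal}(\cK)$ we mean the
asymptotic formulas of (Mal), summed over $\cK$. By $\mathrm{Man}(\cK)$ we
mean those of (Man), for the set $U_\cK$. Put
$$
u(K)=\begin{cases}1&\text{in the involutive case},\\
\prod_{p\mid\ff(K)}(1+p^{-s_1/3})&\text{otherwise},\end{cases}
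\qquad w_v(\kappa)=\int y^{-1/f_0}\,d\sm_{v,\kappa}(y).
$$

\begin{prop}\label{prop:equiv}
Suppose that $\sum_{K\in\cK,\ \ff(K)\le B}u(K)\ll\Psi(B)$. Then
$\mathrm{Mal}(\cK)$ and $\mathrm{Man}(\cK)$ are equivalent. For admissible
heights,
\begin{equation}\label{eq:const}
c(H)=\frac1{af_0}\lim_{P\to\infty}\ \sum_{\kappa=(\kappa_v)_{v\le P}}
c(\kappa)\prod_{v\le P}w_v(\kappa_v),
\end{equation}
where $v\le P$ includes $v=\infty$. These numbers determine the
$c(\kappa)$.
\end{prop}

\begin{proof}
For a signed measure $\mathsf e$ and $z>0$, we have
$$
\Big|\int\Phi(yz)\,d\mathsf e(y)\Big|\le\|\mathsf e\|\min(z^{-s_1},z^{-2}).
$$
Since $s_1<1/f_0<2$, dyadic summation shows that
\begin{equation}\label{eq:approx}
\sum_{K\in\cK}\Big|\int\Phi(y\,\ff(K)/B)\,d\mathsf e_K(y)\Big|\ll\eta\Psi(B)
\quad\text{whenever }\|\mathsf e_K\|\le\eta\,u(K).
\end{equation}
Let $\sm_K^P$ be the convolution over $v\le P$ only. By
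Lemma~\ref{lemm:local}, there is a $\delta'>0$ such that
\begin{equation}\label{eq:tail}
\|\sm_K-\sm_K^P\|\ll P^{-\delta'}u(K).
\end{equation}
The same bound holds for the distance from $[1]$ of the convolution over
$p>P$, with a constant independent of the height, as long as $\psi_p=1$ for
all $p>P$.

Assume $\mathrm{Mal}(\cK)$. By partial summation, the sum of
$\Phi(\ff(K)/B)/|\Aut K|$ over torsors of local type $\kappa$ is
$(c(\kappa)/af_0+o(1))\Psi(B)$. Replace $\sm_K$ by $\sm^P_K$ in
\eqref{eq:W} and sum over $K$. By dominated convergence, the result is
asymptotic to $B^{NM}\Psi(B)$ times the $P$-th term of \eqref{eq:const}.
Letting $P\to\infty$ and using \eqref{eq:approx}, \eqref{eq:tail} and
Proposition~\ref{prop:count}, we obtain the asymptotic formula and
\eqref{eq:const}. The limit is positive by Lemma~\ref{lemm:local}(3).

An arbitrary continuous metrization differs from \eqref{eq:height} by
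positive continuous functions on finitely many $X(\Q_v)$. Each lies between
two admissible functions which are uniformly bounded away from $0$ and
$\infty$, and are close to it on a large compact subset of $U(\Q_v)$. The
corresponding values of $w_v$ are then arbitrarily close. This proves
$\mathrm{Man}(\cK)$.

Conversely, assume $\mathrm{Man}(\cK)$ and fix local conditions at a finite
set of places. Take $P$ large. For each $v\le P$ and each local torsor
$\kappa$ allowed by the conditions, choose a compact $\Aut\kappa$-stable
set $\Omega_\kappa\subset V^\circ_\kappa(\Q_v)$. We take it open for finite
$v$ and semi-algebraic for $v=\infty$, with volume arbitrarily close to
$\ff_v(\kappa)^{NM}$. Change the local height \eqref{eq:height} to the
constant $\lambda\ff_v(\kappa)$ on $\Omega_\kappa$, where $\lambda$ is
small. At infinity, interpolate on a set of arbitrarily small volume. This
gives an admissible height, for which
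$$
\sm_{v,\kappa}=\lambda^{-NM}[\lambda]*
\big(\mathbf 1_{\kappa\text{ allowed}}\,[1]+\mathsf e_{v,\kappa}\big),
$$
with $\|\mathsf e_{v,\kappa}\|$ as small as we like.

Up to a scalar and a dilation, both independent of $K$, the measure $\sm_K$
is thus within $O(P^{-\delta'}u(K))$ of $[1]$ if $K$ satisfies the
conditions, and of $0$ otherwise. By \eqref{eq:approx} and
Proposition~\ref{prop:count}, the expression
$$
\Psi(B)^{-1}\sum_K\Phi(\ff(K)/B)/|\Aut K|,
$$
summed over the $K\in\cK$ satisfying the conditions, is within
$O(P^{-\delta'})$ of a convergent function of $B$. As $P$ is arbitrary, it
converges, and its limit is determined by the constants $c(H)$. Partial
summation gives the required formulas. By \eqref{eq:const}, the $c(\kappa)$
are not all zero.
\end{proof}

\begin{lemm}\label{lemm:upper}
$\mathrm{Man}(\cK)$ implies $\#\{K\in\cK\mid\ff(K)\le B\}\ll\Psi(B)$. If
$\epsilon=1$, it also implies the bound \eqref{eq:U}, summed over $\cK$,
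for every $\delta>2/f_0$.
\end{lemm}

\begin{proof}
Use the height \eqref{eq:height}. The convolution of the local measures at
$v\mid\gamma\infty$ has mass $\gg1$ on a fixed compact interval of
$\R_{>0}$. By \eqref{eq:W}, Lemma~\ref{lemm:local}(3) and
Proposition~\ref{prop:count},
$$
\sum_{K\in\cK}\ \sum_{d:\ B/2<d\ff(K)\le B}\ \prod_{p\mid d}\tfrac12\ll\Psi(B).
$$
Here $d=1$ if $\epsilon=0$, and $d$ runs over the squarefree divisors of
$\ff(K)$ if $\epsilon=1$. Dyadic summation gives the first claim. If
$\ff(K)\le B$, then
$d^{-2/f_0}\le\min(1,B/d\ff(K))^{2/f_0}$. Another dyadic summation gives
$$
\sum_{K\in\cK,\ \ff(K)\le B}\ \prod_{p\mid\ff(K)}(1+\tfrac12p^{-2/f_0})
\ll\Psi(B),
$$
and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First, (Man) holds if and only if $\mathrm{Man}(\cK)$ holds, with the same
constants, for the complement $\cK$ of every sufficiently large thin set of
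torsors. Indeed, assume (Man) with exceptional set $Z$, and apply it to
$Z\cup U_\cT$. By Proposition~\ref{prop:thin}, the set $Z\setminus U_\cT$
is negligible for large $\cT$. Conversely, let $Z\supset U_{\cT_0}$ be
thin. By the same proposition, up to $O(B^{NM})$, the count outside $Z$
lies between the counts outside $U_\cT$ and $U_{\cT_0}$, for some thin
$\cT\supset\cT_0$.

In the involutive case, the hypothesis of Proposition~\ref{prop:equiv}
follows from $\mathrm{Mal}(\cK)$ trivially, and from $\mathrm{Man}(\cK)$ by
Lemma~\ref{lemm:upper}. This proves (1).

Replacing $f$ by $kf$ replaces $\ff$ by $\ff^k$, and changes neither (Mal)
nor \eqref{eq:U}. By Lemma~\ref{lemm:upper}, (Man) for $X(kf,1)$ gives
\eqref{eq:U} for $\delta>2/kf_0$. Thus either side of (2) provides
\eqref{eq:U} for every $\delta>0$, and Proposition~\ref{prop:equiv} applies
to every $X(kf,1)$.
\end{proof}

In this proof $m$ may vary with $k$. This is harmless, since thinness of a
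set of torsors does not depend on $m$. Indeed, the condition in the second
part of Proposition~\ref{prop:thin} is also sufficient: the points in
question lift, over $F_0$, to $V^\circ/\Gamma'$ for a proper subgroup
$\Gamma'$, and a thin subset of $U(F_0)$ meets $U(\Q)$ in a thin set
\cite{Serre}.

\begin{coro}\label{coro:Sd}
Let $\Gamma=S_d$, $d=3,4,5$, with the discriminant weight $f$. For every
continuous adelic metrization of $L$ on $X(f,0)$, the number of points of
$U(\Q)$ of height at most $B$ whose torsor is a field is asymptotic to
$cB^{NM+1}$, for some $c>0$.
\end{coro}

\begin{proof}
We are in the involutive case, with $f_0=b(f)=1$. By the theorems of
Davenport--Heilbronn and Bhargava, the number of $S_d$-fields of degree $d$
and absolute discriminant at most $B$, with finitely many prescribed
completions, is asymptotic to a positive multiple of $B$ (see \cite{Bh},
Theorem 1.3). Apply Proposition~\ref{prop:equiv}.
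\end{proof}

\section{Example: class groups of quadratic fields}\label{sect:ex}

Let $A$ be abelian of odd order, and $\Gamma=A\rtimes\{\pm1\}$. The
elements outside $A$ form a single conjugacy class of involutions, which
generates $\Gamma$. For $k=2,3$, let $f^{(k)}$ be the weight equal to $1$
on this class and to $k$ on the non-trivial elements of $A$. Write
$\ff^{(k)}$ for the corresponding function on torsors. We are in the
involutive case, with $a=NM+1$ and $b(L)=1$. Put $X=X(f^{(k)},0)$ and
$X^\circ=X\setminus E$.

\begin{lemm}\label{lemm:Br}
One has $\Pic(X^\circ)=\Pic(X^\circ_{\Qb})\simeq\Z$, and $L$ is twice a
generator. Moreover, $\Br(X^\circ)=\Br(\Q)$.
\end{lemm}

\begin{proof}
The complement of $U$ in $X^\circ$ is a geometrically irreducible divisor
$D$, and $L|_{X^\circ}=D$. The units on $U$ are constant, and
$\Pic(U)=\Pic(U_{\Qb})=\Z/2$, the character group of $\Gamma$. So the
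Picard group is an extension of $\Z/2$ by $\Z D$. It has no torsion: the
inertia groups over $D$ generate $\Gamma$, so $X^\circ_{\Qb}$ is simply
connected. This proves the first statement, and shows that the algebraic
Brauer classes are constant.

Next, $\Br(X^\circ_{\Qb})$ embeds in
$\Br(U_{\Qb})=H^2(\Gamma,\mu_\infty)$. The latter group has odd order,
because the Sylow $2$-subgroups of $\Gamma$ are cyclic. Complex conjugation
acts on it by $-1$, so it has no non-zero Galois invariants.
\end{proof}

There is thus no Brauer group factor in the constant of Peyre
\cite{Peyre}, as extended to other polarizations in \cite{BT}. This
constant is
\begin{equation}\label{eq:peyre}
c(H)=\frac1{2a}\prod_v\lambda_v\int_{U(\Q_v)}H_v^{-a}|\omega|_v
=\frac1{2a}\prod_v\lambda_v\sum_\kappa
\frac{w_v(\kappa)}{\ff_v(\kappa)\,|\Aut\kappa|},
\end{equation}
where $\lambda_p=1-1/p$ and $\lambda_\infty=1$. The factor $\frac12$ is the
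effective cone constant of $L$ on $X^\circ$.

\begin{proof}[Proof of Theorem~\ref{thm:CL}]
By Theorem~\ref{thm:main}, (Mal) holds for $f^{(2)}$ and $f^{(3)}$. Compare
\eqref{eq:peyre} with \eqref{eq:const}, for the heights constructed in the
proof of Proposition~\ref{prop:equiv}. We find that for finitely many local
conditions the constant in (Mal) is
\begin{equation}\label{eq:mass}
\frac12\prod_v\lambda_v\sum_{\kappa\text{ allowed}}
\frac1{\ff_v(\kappa)\,|\Aut\kappa|}.
\end{equation}

Fix a thin set $\cT$ which is large enough for both weights and contains
the non-surjective $\rho$. Use the weight $f^{(3)}$, and call a $p$-adic
torsor allowed if its inertia group meets $A$ trivially. If a torsor fails
this condition at a prime $p>P\ge\gamma$, then
$\ff^{(2)}\le\ff^{(3)}/P$. So there are only $O(B/P)$ such torsors outside
$\cT$ with $\ff^{(3)}\le B$. Hence \eqref{eq:mass} remains valid when the
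condition is imposed at all primes.

Each character $\chi:\Gal(\overline{\Q}_p/\Q_p)\to\{\pm1\}$ has exactly
$|A|$ allowed lifts to $\Gamma$. For trivial $\chi$, these are the
unramified homomorphisms to $A$. For non-trivial $\chi$, the restriction of
a lift to $\ker\chi$ is unramified, hence invariant under conjugation. It
is also anti-invariant, so it is trivial, and the lift is given by the
choice of an involution. In both cases $\sum1/|\Aut\kappa|=|A|/|\Gamma|
=\frac12$. At infinity the corresponding mass is $\frac12$ for non-trivial
$\chi$ and $1/(2|A|)$ for trivial $\chi$.

For $A=0$, formula \eqref{eq:mass} is the elementary count of quadratic
fields with local conditions, each with weight $\frac12$. For general $A$,
class field theory shows that a quadratic field $F$ gives
$|A|\cdot\#\Sur(\Cl(F),A)$ surjective homomorphisms $\rho$ allowed at all
primes. Their total weight is $\frac12\#\Sur(\Cl(F),A)$. For these,
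$\ff^{(3)}$ is the part of the discriminant of $F$ prime to $\gamma$, and
the remaining part is fixed by local conditions.

Finally, every proper normal subgroup of $\Gamma$ lies in $A$. By
Proposition~\ref{prop:thin}, the surjective members of $\cT$ have
$F\subset F_0$ for a fixed number field $F_0$. So the removal of $\cT$
affects only finitely many quadratic fields. Dividing \eqref{eq:mass} by
its value for $A=0$, we obtain the averages $1$ and $1/|A|$.

As $A$ runs over the abelian $\ell$-groups, these are the moments of the
two Cohen--Lenstra measures. Convergence of these moments implies
convergence in distribution (\cite{Wood}, Theorem 3.1).
\end{proof}

\end{document}
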